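\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\JP}{\mathcal{JP}}
\newcommand{\BR}{\mathcal{BR}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Span}{span}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}
\title{Lochs-type theorems beyond dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the interval, Lochs' theorem and its generalizations say that asymptotically no information is lost when one expansion is converted into another. We show that for multidimensional continued fractions this is a rigid exception. Consider two Zariski dense projective R\'enyi algorithms in dimension $d\ge2$. At almost every point, either their matrices of convergents come within bounded distance of each other infinitely often, or their Oseledets flags are transverse. In the first case the conversion is lossless. In the second, a positive proportion of the information is lost, and the Lochs constant is the smallest Lyapunov exponent of one algorithm divided by the largest exponent of the other. We prove that the Jacobi--Perron and Brun algorithms fall in the second case in every dimension. The results also apply to slow versions of the algorithms with zero entropy.
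\end{abstract}
\maketitle

\section{Introduction}

Lochs' theorem \cite{Lochs} counts the partial quotients that can be deduced from the first $n$ decimals of a real number. Almost everywhere, this count is asymptotic to $n$ times the quotient of the entropies of the two expansions.

This statement has been extended in many directions. A central limit theorem is proved in \cite{Faivre}, fibred systems and general interval partitions are treated in \cite{BDK,DF}, and random systems in \cite{KVZ}. These results concern the \emph{Lochs index} of two sequences of partitions,
\[
L_n(x,\PP^1,\PP^2)=\sup\{\ell:\ I^1_n(x)\subseteq I^2_\ell(x)\},
\]
where $I^i_n(x)$ is the cell of depth $n$ of $\PP^i$ containing $x$. Our starting point is the work of Berth\'e, Cesaratto, Rotondo and Safe \cite{BCRS}. They call $\PP^i$ \emph{log-balanced} with weight function $f_i$ if $-\log|I^i_n(x)|\sim f_i(n)$. Under mild assumptions on the weights, they prove for interval partitions that
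\begin{equation}\label{eq:one}
f_2(L_n(x,\PP^1,\PP^2))/f_1(n)\longrightarrow1 .
\end{equation}
Thus the output of a conversion carries as much information as its input, even when the entropy vanishes.

We study the same question for vectors. It is natural to ask it for multidimensional continued fractions, where many algorithms compete; see \cite{Schweiger} and the survey \cite{survey}. The closest earlier result is the planar Lochs theorem of Dajani, de Vries and Johnson \cite{DVJ}, who showed that the rate depends on the shapes of the cells as well as on the entropies. For a continued fraction algorithm, the shapes are governed by the Lyapunov exponents \cite{Lagarias}. For the Jacobi--Perron algorithm these are all distinct, by a theorem of Broise-Alamichel and Guivarc'h \cite{BG}, so the cells are exponentially elongated.

When both families of cells are elongated, their shapes do not suffice. One must also know how their axes are placed with respect to each other. The axes are given by the Oseledets flags, which are two measurable functions of the same point, produced by two different dynamical systems. There is no parameter to perturb and no common dynamics to exploit. As far as we know, their relative position has not been determined even for the Jacobi--Perron and Brun algorithms in the plane.

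Our main result, Theorem~\ref{thm:main}, determines it for Zariski dense algorithms in every dimension. Only two of the $d!$ relative positions occur. Either the flags are transverse, or they are equal, and equality forces the two algorithms to produce the same matrices of convergents infinitely often, up to a bounded factor. The limit in \eqref{eq:one} is $1$ when the flags are equal. Otherwise it is an explicit constant smaller than $1$.

As an illustration, let $\theta^J_1>\dots>\theta^J_{d+1}$ and $\theta^B_1>\dots>\theta^B_{d+1}$ be the Lyapunov exponents of the matrices of the Jacobi--Perron and Brun algorithms. We prove that, for every $d\ge2$,
\[
\lim_{n\to\infty}\frac{L_n(x,\JP,\BR)}n=\frac{\theta^J_1-\theta^J_2}{\theta^B_1-\theta^B_{d+1}}\quad\text{a.e.}
\]
This is strictly less than the quotient $\theta_1^J/\theta_1^B$ of the entropies.

The proof rests on the fine structure of the flag as a function of the point. We show that, on a small ball, each subspace of the flag oscillates with a definite amplitude, in a definite direction, and essentially as a function of one linear coordinate. If two flags are not transverse, some of their oscillations must cancel, and these three features then have to match. The hard part is the lower bound on the amplitude. If it failed, the flag would solve an overdetermined elliptic system and hence be differentiable almost everywhere, which Zariski density rules out.

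\bigskip
\paragraph*{\bf Plan of the article}
Section~\ref{sec:statements} gives the definitions and the main theorems. Section~\ref{sec:basic} collects basic facts on cylinders and flags. The main examples are described in Section~\ref{sec:examples}, and the Jacobi--Perron and Brun flags are compared in Section~\ref{sec:explicit}. The general conversion theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:final} lists some open questions.

\section{Projective systems and Lochs-type theorems}\label{sec:statements}

We first describe the class of expansions that we consider, and then state our results.

\subsection{Projective R\'enyi systems}
Throughout, $d\ge2$, the Lebesgue measure is denoted by $|\cdot|$, and ``a.e.'' refers to it. Probabilities refer to normalized Lebesgue measure. We write $a\asymp b$ if $a/b$ lies between two positive constants. For $x\in\R^d$ put $\hat x=(1,x)\in\R^{d+1}$. A matrix $M\in\GL_{d+1}(\R)$ defines a denominator $q_M$ and a projective map $g_M$ by
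\[
M\hat x=q_M(x)\,(1,g_M(x)).
\]
Given matrices $(A_a)$ indexed by a finite or countable alphabet, and a word $w=a_1\cdots a_n$, we put $A_w=A_{a_1}\cdots A_{a_n}$, $q_w=q_{A_w}$ and $g_w=g_{A_w}$.

\begin{definition}
A \emph{projective R\'enyi system} consists of a nonempty bounded open convex set $D\subset\R^d$ and matrices $A_a$ of determinant $\pm1$ such that:
\begin{enumerate}
\item[(R1)] there is $C$ with $0<|q_w(x)|\le C|q_w(y)|$ for all words $w$ and all $x,y\in D$;
\item[(R2)] the sets $D_a=g_a(D)$ are disjoint, lie in $D$, and cover it up to a null set;
\item[(R3)] $-\sum_a|D_a|\log|D_a|<\infty$, and there are \emph{cylinders} $D_w=g_w(D)$ of arbitrarily small diameter.
\end{enumerate}
We denote the system by its map $T$, which equals $g_a^{-1}$ on $D_a$. It is \emph{Zariski dense} if the Zariski closure of the group generated by the $A_a$ contains $\SL_{d+1}(\R)$. It is \emph{integral} if all $A_a$ belong to $\GL_{d+1}(\Z)$.
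\end{definition}

The Zariski closure of a semigroup of invertible matrices is a group. Hence, in a Zariski dense system, no nonzero homogeneous polynomial vanishes on all the $A_w$.

If $w$ consists of the first $n$ digits of $x$, we write $D_n(x)=D_w$ and $A_n(x)=A_w$. The latter is the $n$-th \emph{matrix of convergents}. By Proposition~\ref{prop:basic}, the limits
\[
\chi(x,v)=\lim_{n\to\infty}\frac1n\log\|dT^n(x)v\|\qquad(v\ne0)
\]
exist a.e. Their values, counted with multiplicity, are constants $0<\chi_1\le\dots\le\chi_d$, and $h=\chi_1+\dots+\chi_d$ is the entropy. In the Zariski dense case these exponents are distinct, and the subspaces
\[
F_k(x)=\{v:\chi(x,v)\le\chi_k\}\cup\{0\},\qquad\dim F_k(x)=k,
\]
form the \emph{flag} $F(x)$. Two flags $F,F'$ are \emph{transverse} if $F_k\cap F'_{d-k}=0$ for all $k$.

\begin{definition}
Let $\PP=\{P_n\}$ be a self-refining sequence of partitions of $D$, up to null sets, into open sets. Let $I_n(x)$ be the cell of $P_n$ containing $x$. We say that $\PP$ is \emph{carried by} $T$ if, for a.e.\ $x$, all but finitely many of the cylinders $D_m(x)$ occur among the sets $I_n(x)$.
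\end{definition}

Thus $\PP$ may be any slowed-down version of $T$. It need not have full branches or positive entropy.

\subsection{Lochs-type theorems}
Let $\PP^1,\PP^2$ be carried by systems $T_1,T_2$ on $D^1,D^2$. Objects attached to $T_i$ bear the index $i$. For a.e.\ $x\in D^1\cap D^2$, the Lochs index $L_n$ is finite for large $n$ and tends to infinity. The \emph{efficiency} of the conversion is
\[
\kappa(x,\PP^1,\PP^2)=\lim_{n\to\infty}\frac{\log|I^2_{L_n}(x)|}{\log|I^1_n(x)|}.
\]
It exists a.e.\ by Proposition~\ref{prop:formula}. If both sequences are a.e.\ log-balanced, then $\kappa$ is the limit of the left-hand side of \eqref{eq:one}.

\begin{definition}
The systems $T_1$ and $T_2$ are \emph{synchronized at} $x$ if some bounded set contains $A^1_n(x)^{-1}A^2_m(x)$ for infinitely many pairs $(n,m)$.
\end{definition}

For integral systems, this means that $A^2_m(x)=A^1_n(x)M$ for one fixed matrix $M$ and infinitely many pairs $(n,m)$. For example, $T$ and $T^2$ are synchronized a.e.

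\begin{theorem}\label{thm:main}
Let $\PP^1,\PP^2$ be carried by Zariski dense projective R\'enyi systems $T_1,T_2$. For a.e.\ $x\in D^1\cap D^2$, exactly one of the following assertions holds.
\begin{enumerate}[(i)]
\item The systems are synchronized at $x$. Moreover $F^1(x)=F^2(x)$, $\chi^1_k/h_1=\chi^2_k/h_2$ for all $k$, and $\kappa(x,\PP^1,\PP^2)=1$.
\item The systems are not synchronized at $x$, the flags $F^1(x)$ and $F^2(x)$ are transverse, and
\[
\kappa(x,\PP^1,\PP^2)=\frac{\chi^1_1/h_1}{\chi^2_d/h_2}<1 .
\]
\end{enumerate}
If both systems are integral, the set where (i) holds is open up to a null set.
\end{theorem}

We next consider the decimal, Jacobi--Perron and Brun sequences of partitions $\mathcal D$, $\JP$ and $\BR$, defined in Section~\ref{sec:examples}. For $\JP$ and $\BR$, put
\[
\chi^-=\theta_1-\theta_2,\qquad\chi^+=\theta_1-\theta_{d+1},\qquad h=(d+1)\theta_1,
\]
where the $\theta_k$ are the exponents of the corresponding matrices. For $\mathcal D$, put $\chi^\pm=\log10$ and $h=d\log10$.

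\begin{theorem}\label{thm:examples}
Let $d\ge2$, and let $\PP^1,\PP^2$ be any two distinct sequences among $\mathcal D$, $\JP$ and $\BR$. Then, a.e.\ on their common domain,
\[
\lim_{n\to\infty}\frac{L_n(x,\PP^1,\PP^2)}n=\frac{\chi^-(\PP^1)}{\chi^+(\PP^2)}<\frac{h(\PP^1)}{h(\PP^2)} .
\]
The Jacobi--Perron and Brun flags are a.e.\ transverse.
\end{theorem}

\begin{rmk}
For $d=2$, simulations give $1-\theta_2/\theta_1\approx1.37$ for both algorithms \cite{BST}. With this value, a conversion between them loses about $16\%$ of the information, in either direction. No numerical estimate is used in the proofs.
\end{rmk}

\section{Basic properties of projective systems}\label{sec:basic}

In this section we describe the shape of the cylinders, and we show that the flag avoids every fixed subspace. The arguments are of a classical nature.

\subsection{Cylinders and exponents}
The Jacobian of $g_w$ is $|q_w|^{-d-1}$, so (R1) is a bounded distortion property. Fix $y_0\in D$ and define the linear form $\ell_w$ by $q_w(y)/q_w(y_0)=1+\ell_w(y-y_0)$. Then
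\[
g_w(y)=g_w(y_0)+dg_w(y_0)\frac{y-y_0}{1+\ell_w(y-y_0)} .
\]
Let $\Psi$ be the set of maps $y\mapsto O(y-y_0)/(1+\ell(y-y_0))$, where $O$ is orthogonal and $\ell$ lies in the closure of $\{\ell_w\}$. We call them \emph{charts}. By (R1), $\Psi$ is compact, and the charts are uniformly bi-Lipschitz maps from $D$ onto convex sets. The singular value decomposition of $dg_w(y_0)$ gives
\begin{equation}\label{eq:model}
g_w=x_w+O_w\Sigma_w\psi_w .
\end{equation}
Here $x_w\in D$, $O_w$ is orthogonal, $\psi_w\in\Psi$, and $\Sigma_w$ is diagonal with entries $\sigma_1(w)\ge\dots\ge\sigma_d(w)>0$. Thus $D_w$ has diameter $\asymp\sigma_1$, inradius $\rho(w)\asymp\sigma_d$ and measure $\asymp\sigma_1\cdots\sigma_d$.

By (R3), there is a word $w_*$ such that $\psi(D_{w_*})$ lies in a translate of $\frac12\psi(D)$ for every chart $\psi$. Hence
\begin{equation}\label{eq:half}
D_{ww_*}\text{ lies in a translate of }\tfrac12D_w,\qquad|D_{ww_*}|\asymp|D_w| .
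\end{equation}

\begin{proposition}\label{prop:basic}
The exponents $\chi_k$ exist a.e., and they are constant and positive. If $w$ is the prefix of length $n$ of $x$, then a.e.
\[
\sigma_k(w)=e^{-n\chi_k+o(n)},\qquad|D_w|=e^{-nh+o(n)}.
\]
The exponents $\theta_1\ge\dots\ge\theta_{d+1}$ of the matrices $A_n(x)$ satisfy $\chi_k=\theta_1-\theta_{k+1}$. They are distinct if $T$ is Zariski dense.
\end{proposition}

\begin{proof}
By \eqref{eq:half}, a.e.\ expansion contains $w_*$ infinitely often, so $\diam D_n(x)\to0$ a.e. By R\'enyi's theorem (see \cite{Schweiger}), a map with full branches, bounded distortion and generating cylinders has an ergodic invariant probability $\mu$ with density $\asymp1$.

By \eqref{eq:model}, the singular values of $A_w$ are comparable to $|q_w(y_0)|$ times $1,\sigma_1,\dots,\sigma_d$. Also $|q_w(y_0)|^{-d-1}\asymp|D_w|$. So (R3) gives the integrability needed in Oseledets' theorem, and the displayed formulas and the identity $\chi_k=\theta_1-\theta_{k+1}$ follow. Since $w_*$ occurs with positive frequency, \eqref{eq:half} gives $\chi_1>0$.

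For the last assertion we use the criterion of Avila and Viana \cite{AV}, in the form \cite[Theorem~2.13]{MMY}. It concerns an integrable locally constant cocycle over a countable full shift with $\mu(D_{ww'})\asymp\mu(D_w)\mu(D_{w'})$. The spectrum is simple if the monoid of matrices has two properties. First, some element has eigenvalues of distinct moduli. Second, for any finitely many pairs $(V_i,W_i)$ of subspaces of complementary dimensions, some element sends each $V_i$ to a complement of $W_i$. The Zariski dense monoid $\{A_w^{\mathsf T}\}$ clearly has the second property, and it has the first by \cite[Theorem~6.36]{BQ}.
\end{proof}

For $r>0$, let $w(x,r)$ be the shortest prefix $w$ of the expansion of $x$ such that $\rho(w)\le r$.

\begin{lemma}\label{lem:overshoot}
For every $\epsilon>0$ there is $K$ such that, for every measurable $Z\subseteq D$,
\[
\limsup_{r\to0}|\{x\in Z:\rho(w(x,r))<r/K\}|\le\epsilon|Z| .
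\]
\end{lemma}

\begin{proof}
By approximation we may assume that $Z$ is a cylinder $D_u$, and that $r<\rho(u)$. We condition on $D_u$. By \eqref{eq:half}, the expected number of prefixes that extend $u$ and have inradius in $(s,2s]$ is bounded, uniformly in $s$ and $u$.

Let $p(s)$ be the sum of the numbers $|D_a|$ that are at most $s$. By (R3), $\sum_{j\ge0}p(2^{-j})<\infty$. By \eqref{eq:model} and convexity, $\rho(wa)\ge c\rho(w)\rho(a)\ge c'\rho(w)|D_a|$. Summing over the dyadic range of the last inradius that exceeds $r$, we bound the probability in question by $C\sum_{j\ge0}p(C2^{-j}/K)$. This tends to $0$ as $K\to\infty$.
\end{proof}

\subsection{Equivariant fields}
In this subsection $T$ is Zariski dense. A measurable field of subspaces $E(x)\subset\R^{d+1}$ is \emph{equivariant} if $E(g_ay)=A_aE(y)$ for all $a$ and a.e.\ $y$. The next lemma adapts arguments on stationary measures that go back to Furstenberg \cite{Furstenberg}.

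\begin{lemma}\label{lem:field}
Let $E$ be an equivariant field of constant dimension $j$, with $1\le j\le d$.
\begin{enumerate}[(a)]
\item If $\dim W=d+1-j$, then $E(x)\cap W=0$ a.e.
\item We have $\hat x\in E(x)$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise, by martingale convergence, there are cylinders $D_{w_n}$ in which the set $\{E\cap W\ne0\}$ has density tending to $1$. By bounded distortion, $E$ meets $A_{w_n}^{-1}W$ nontrivially outside a set whose measure tends to $0$. So $E$ meets any limit point $W_\infty$ of these subspaces nontrivially a.e. Hence, for a.e.\ $y$, we have $A_wE(y)\cap W_\infty\neq0$ for all $w$. This contradicts Zariski density.

(b) Let $M_\psi$ be a matrix of the chart $\psi$. By (a), for a.e.\ $y$ there is a shortest vector $\zeta(\psi,y)$ such that $(1,\zeta)\in M_\psi E(y)$. The map $\psi\mapsto\zeta(\psi,\cdot)$ is continuous for convergence in measure. Since $\Psi$ is compact, these functions are uniformly bounded in probability. If $x=g_w(y)$, then $E(x)$ contains the vector $(1,x_w+O_w\Sigma_w\zeta(\psi_w,y))$, whose distance to $\hat x$ is at most $\sigma_1(w)(\|\zeta\|+C)$. If $w$ is the prefix of length $n$ of $x$, this tends to $0$ in probability as $n\to\infty$.
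\end{proof}

For $1\le k<d$, the field $\hat F_k(x)=\R\hat x\oplus(\{0\}\times F_k(x))$ is equivariant. So, if $g$ is a projective map without pole on $D$ and $U\subset\R^d$ has dimension $d-k$, then
\begin{equation}\label{eq:avoid}
dg(x)F_k(x)\cap U=0\quad\text{a.e.}
\end{equation}
In particular, for $\psi\in\Psi$ and a.e.\ $z=\psi(y)$, the subspace $d\psi(y)F_k(y)$ is the graph of a linear map $\R^k\to\R^{d-k}$. We denote its matrix by $G^\psi_k(z)=(G_{ij})_{j\le k<i}$, and we set $G_k^\psi=0$ outside $\psi(D)$.

By Lusin's theorem, $\psi\mapsto G^\psi_k$ is continuous for convergence in measure. Hence the functions $G^\psi_k$ are \emph{bounded in measure and continuous in measure under translations, uniformly in $\psi$}.

\section{Main examples}\label{sec:examples}

We now check that the classical expansions belong to our class.

\subsection{The decimal sequence of partitions}
The maps $g_a(y)=(a+y)/10$, for $a\in\{0,\dots,9\}^d$, form a projective R\'enyi system on $(0,1)^d$, once their matrices are scaled to have determinant $1$. Its cylinders form the sequence $\mathcal D$. This system is not Zariski dense, and $\chi(x,v)=\log10$ for all $v\ne0$.

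\subsection{The Brun sequence of partitions}
Let
\[
J(x)=(x_2/x_1,\dots,x_d/x_1,1/x_1),\qquad S=\{1>x_1>\dots>x_d>0\}.
\]
The multiplicative Brun map on $S$ takes the fractional parts of the coordinates of $J(x)$ and sorts them in decreasing order. Its cylinders form the sequence $\BR$. Its branches are full, and their inverses have matrices
\[
A_{a,j}(y_0,\dots,y_d)=(ay_0+y_j,\,y_0,\dots,y_{j-1},y_{j+1},\dots,y_d),\qquad a\ge1,\ 1\le j\le d .
\]
By induction on $w$, we have $q_w(y)=c_0+\sum_ic_iy_i$ with $0\le c_i\le c_0$. This gives (R1). The cell of $(a,j)$ has measure $\asymp a^{-d-1}$. The matrix $A_{1,d}$ is primitive, so its powers give arbitrarily small cylinders by the Perron--Frobenius theorem. This gives (R3).

Put $\Gamma(y_0,\dots,y_d)=(y_d,y_0,\dots,y_{d-1})$ and $U_b(y_0,y)=(y_0,y+y_0b)$ for $b\in\Z^d$. Conjugating the matrices $U_{e_j}$ by powers of $\Gamma$ yields the elementary generators of $\SL_{d+1}(\Z)$. Since $A_{a+1,j}=A_{a,j}U_{e_j}$ and $A_{1,d}=\Gamma U_{e_d}$, the Brun system is integral and Zariski dense.

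\subsection{The Jacobi--Perron sequence of partitions}
The Jacobi--Perron map on $(0,1)^d$ is $T_J(x)=J(x)\bmod\Z^d$. Its cylinders form the sequence $\JP$. The digit $a=\lfloor J(x)\rfloor$ has matrix $\Gamma U_a$, with $0\le a_i\le a_d$ and $a_d\ge1$. The denominators satisfy the same inequalities as for the Brun map. Not all branches are full, so we accelerate the map.

The image under $T_J^n$ of a cylinder of depth $n$ is cut out of the cube by inequalities $y_i<y_j$ with $i<j$. To see this by induction, put $x_{d+1}=1$, $Y=J(x)$ and $Y_0=1$. An inequality $x_i<x_j$ becomes $Y_{i-1}<Y_{j-1}$. On $a+(0,1)^d$, this is always true, or always false, or equivalent to $y_{i-1}<y_{j-1}$.

So every such image contains $\{0<y_1<\dots<y_d<1\}$. This set contains the cell of each digit $a$ with $1\le a_1<\dots<a_d$, and these cells are mapped onto the cube. Let $a^*=(1,2,\dots,d)$. After any admissible word, the digit $a^*$ occurs with conditional probability bounded below, and it produces a full cylinder.

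Hence the time $\tau$ of the first occurrence of $a^*$ has exponential tails, and $T=T_J^{\tau}$ satisfies (R1) and (R2). The conditional expectation of $\log\|\Gamma U_a\|$ for the next digit $a$ is uniformly bounded, so the matrices of $T$ are log-integrable. Since $\Gamma U_{a^*}$ is primitive, (R3) follows. The group generated by the matrices of $T$ contains $\Gamma U_a$ whenever $1\le a_1<\dots<a_d$. It therefore contains all $U_b$, and $\Gamma$.

Thus $\JP$ is carried by an integral Zariski dense system. The exponents and the entropy of $\JP$ are those of $T$ divided by $\int\tau\,d\mu$. The $T$-orbits of $x$ and $T_Jx$ merge, so $dT_J(x)F(x)=F(T_Jx)$ a.e.

\subsection{A sequence with zero entropy}
In analogy with the Farey partitions of \cite{BCRS}, stop the Brun algorithm as soon as the denominator $q_w(0)$ exceeds $n$. Call the resulting sequence $\mathcal F$. For a.e.\ $x$ these denominators are eventually strictly increasing, and their logarithms are asymptotic to a multiple of the depth. So $\mathcal F$ is carried by the Brun system and has weight function $(d+1)\log n$. The efficiency depends only on the carrying systems, so Theorems~\ref{thm:main} and~\ref{thm:examples} give
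\[
\lim_{n\to\infty}\frac{\log L_n(x,\JP,\mathcal F)}n=\theta_1^B\,\frac{\theta^J_1-\theta^J_2}{\theta^B_1-\theta^B_{d+1}}\quad\text{a.e.}
\]

\section{The Jacobi--Perron and Brun algorithms: an explicit case}\label{sec:explicit}

We distinguish the two flags by their behaviour near rational points. A field of hyperplanes \emph{tends to $H$ at $p$ in} an open set $U$ if, for each $\epsilon>0$, it makes an angle larger than $\epsilon$ with $H$ on a subset of $U\cap B(p,\delta)$ of measure $o(\delta^d)$. This notion is preserved by diffeomorphisms defined near $p$. Let $H_0=\{x_1=0\}$.

\begin{lemma}\label{lem:cusp}
The Jacobi--Perron field $F_{d-1}$ tends to $H_0$ in the cube at each point of $\{0\}\times(0,1)^{d-1}$. The Brun field $F_{d-1}$ tends to $H_0$ in $S$ at $0$.
\end{lemma}

\begin{proof}
Write $Y=J(x)=a+u$, with $a\in\Z^d$ and $u\in(0,1)^d$. In both cases, equivariance shows that the unit normal $\nu$ to $dJ(x)F_{d-1}(x)$ depends only on $u$. By \eqref{eq:avoid} and compactness, the measure of $\{u:|\langle\nu(u),e\rangle|\le\eta\}$ tends to $0$ with $\eta$, uniformly over unit vectors $e$.

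The vector $(-\langle\nu,Y\rangle,\nu_1,\dots,\nu_{d-1})$ is normal to $F_{d-1}(x)$. So the angle with $H_0$ is at most $1/|\langle\nu,a+u\rangle|$. Since $dx=Y_d^{-d-1}dY$, the points with a given $a$ at which this angle exceeds $\epsilon$ have measure $o(a_d^{-d-1})$, uniformly as $a_d\to\infty$.

In the ball of radius $\delta$ about the point considered, we have $a_d\ge1/(2\delta)$. For each value of $a_d$ there are $O((\delta a_d)^{d-1})$ possible vectors $a$. The sum of the above measures is therefore $o(\delta^d)$.
\end{proof}

\begin{lemma}\label{lem:rational}
Each rational point $p\in\overline S$ has a neighbourhood in $\overline S$ that is covered, up to a null set, by finitely many Brun cylinders $g_w(S)$ with $g_w(0)=p$.
\end{lemma}

\begin{proof}
We use induction on the sum of the coordinates of the nonnegative primitive integer vector proportional to $\hat p$. If $p=0$, take the empty word. Otherwise $p_1>0$, so the cells of depth one are locally finite at $p$. The closed cells that contain $p$ thus cover a neighbourhood of $p$. For each of them, $p=g_{a,j}(p')$ with $p'\in\overline S$ rational. The matrix $A_{a,j}$ increases the sum of the coordinates by $ay_0>0$, so the induction hypothesis applies to $p'$.
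\end{proof}

\begin{proposition}\label{prop:distinct}
The Jacobi--Perron and Brun flags do not agree a.e.\ on any nonempty open subset of $S$.
\end{proposition}

\begin{proof}
Such an open set would contain a full Jacobi--Perron cylinder $g((0,1)^d)$. Put $p'=(0,\frac12,\dots,\frac12)$, $p=g(p')$ and $H=dg(p')H_0$. Near the rational point $p$, the cylinder coincides with $p+H^+$, where $H^+$ is an open half-space bounded by $H$. By Lemma~\ref{lem:cusp}, the Jacobi--Perron field tends to $H$ at $p$ in this set.

Let $w_i$ be the words given by Lemma~\ref{lem:rational}. Near $p$, the Brun cylinder $g_{w_i}(S)$ coincides with $p+K_i$, where $K_i=dg_{w_i}(0)\{\xi_1>\dots>\xi_d>0\}$. In it, the Brun field tends to $H_i=dg_{w_i}(0)H_0$ at $p$. Notice that $H_i\cap\overline{K_i}=\{0\}$.

The finitely many cones $\overline{K_i}$ with $K_i\cap H^+\ne\emptyset$ cover $\overline{H^+}$. Since $d\ge2$, one of them contains a nonzero vector of $H$, and then $H_i\ne H$. So the common field has two different limits at $p$ in the open cone $p+(K_i\cap H^+)$, which is impossible.
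\end{proof}

\section{Lochs-type theorems for projective systems}\label{sec:proofs}

This section proves Theorems~\ref{thm:main} and~\ref{thm:examples}. Section~\ref{ss:formula} expresses the efficiency through the exponents of individual vectors. Sections~\ref{ss:rough} and~\ref{ss:blow} describe the oscillations of a single flag. Section~\ref{ss:end} compares two flags.

\subsection{A formula for the efficiency}\label{ss:formula}
The following statement is in the spirit of \cite{DVJ}. It does not require Zariski density.

\begin{proposition}\label{prop:formula}
If $\PP^1$ and $\PP^2$ are carried by projective R\'enyi systems, then
\[
\kappa(x,\PP^1,\PP^2)=\min_{v\ne0}\frac{\chi^1(x,v)/h_1}{\chi^2(x,v)/h_2}\quad\text{a.e.}
\]
\end{proposition}

\begin{proof}
Consider either system. Since $D$ is convex and $\mu$ has bounded density, the Borel--Cantelli lemma gives $\dist(T^nx,\partial D)\ge n^{-2}$ for large $n$. By \eqref{eq:model},
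\[
B(0,cn^{-2})\subseteq dT^n(x)\,(D_n(x)-x)\subseteq B(0,C).
\]
Choose a basis $u_1,\dots,u_d$ such that each member of either Oseledets filtration is spanned by a subset of it. Then $\sum_j\chi(x,u_j)=h$. So the matrix whose columns are the normalized vectors $dT^n(x)u_j$ has determinant $\pm e^{o(n)}$, and its inverse has norm $e^{o(n)}$. Hence $D_n(x)-x$ lies between two dilates, by factors $e^{o(n)}$, of the box
\[
\Big\{\sum_jt_ju_j:\ |t_j|\le e^{-n\chi(x,u_j)}\Big\}.
\]
The largest $m=m(n)$ with $D^1_n(x)\subseteq D^2_m(x)$ therefore satisfies
\[
m(n)/n\to\min_j\chi^1(x,u_j)/\chi^2(x,u_j).
\]
This is also the minimum over all $v\ne0$, because $\chi^i(x,\sum t_ju_j)=\max_{t_j\ne0}\chi^i(x,u_j)$.

Finally, for large $n$ choose $N$ with $D^1_{N+1}(x)\subseteq I^1_n(x)\subseteq D^1_N(x)$. Since the cells containing $x$ are nested,
\[
D^2_{m(N+1)+1}(x)\subseteq I^2_{L_n}(x)\subseteq D^2_{m(N)}(x).
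\]
We conclude by Proposition~\ref{prop:basic}.
\end{proof}

\subsection{The flag varies in the thinnest direction}\label{ss:rough}
From now on all systems are Zariski dense. Fix $1\le k<d$. The \emph{slope} of a $k$-dimensional subspace of $\R^d$ is the quotient of Pl\"ucker coordinates
\[
s=p_{1,\dots,k-1,k+1}\big/p_{1,\dots,k}.
\]
The graph of a matrix $G$ has slope $G_{k+1,k}$. An invertible lower triangular matrix changes slopes by an invertible affine map of $\R$. Let $s^\psi_k$ be the $(k+1,k)$ entry of $G^\psi_k$.

\begin{proposition}\label{prop:rough}
For every $\psi\in\Psi$, we have $s^\psi_k(z+te_d)\ne s^\psi_k(z)$ for a.e.\ $(z,t)$ such that $z$ and $z+te_d$ belong to $\psi(D)$.
\end{proposition}

The principle that extra regularity of an invariant bundle forces algebraic structure is familiar from Anosov flows \cite{HK}. Regularity deduced from invariance along many families of lines also appears in kinetic formulations, as in \cite{BI}. We use no result from these works.

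\begin{proof}
Suppose that the assertion fails. In this proof we write $F$ for $F_k$. For $M\in\GL_{d+1}(\R)$, let $\Phi_M(y,V)$ be the slope of $dg_M(y)V$, and put
\[
f_M(y)=\Phi_M(y,F(y)),\qquad X_M(y)=dg_M(y)^{-1}e_d .
\]
Call $M$ \emph{flat} if $g_M$ has no pole on $\overline D$ and $f_M\circ g_M^{-1}$ agrees a.e.\ on $g_M(D)$ with a function of $z_1,\dots,z_{d-1}$. In that case $f_M$ is a.e.\ invariant under the local flow of $X_M$. If $M$ is flat, so is every $MA_w$, by equivariance.

\step{Step 1: flat matrices are Zariski dense.}
By Fubini's theorem, $s_k^\psi$ agrees with a measurable function of $z_1,\dots,z_{d-1}$ on a set $\psi(Z)$ of positive measure. Choose cylinders $D_{w_n}$ in which the density of $Z$ tends to $1$.

The normalized denominator of $\psi\circ g_{w_n}$ is a limit of normalized denominators of maps $g_{uw_n}$. So $\psi\circ g_{w_n}=b_n+\Lambda_n\psi_n$, with $b_n\in\R^d$, $\Lambda_n$ lower triangular and $\psi_n\in\Psi$. Hence $s_k^{\psi_n}$ agrees with a function of $z_1,\dots,z_{d-1}$ outside a subset of $\psi_n(D)$ whose measure tends to $0$. By continuity in measure, any limit point of $(\psi_n)$ has a flat matrix $M_0$. The nonzero multiples of the matrices $M_0A_w$ are flat and Zariski dense.

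\step{Step 2: choice of finitely many flat matrices.}
Let $x$ be a Lebesgue point of $F$, put $V_0=F(x)$, and let $\omega_0\in\bigwedge^k\R^d$ represent $V_0$. Write $\Phi_M=P_M/Q_M$, where the two Pl\"ucker coordinates $P_M(y,\cdot)$ and $Q_M(y,\cdot)$ are linear forms on $\bigwedge^k\R^d$. On the Zariski open set where $q_M(x)\ne0$ and $Q_M(x,\omega_0)\neq0$, define
\[
\lambda_M=P_M(x,\cdot)-\Phi_M(x,V_0)\,Q_M(x,\cdot).
\]
These forms lie in the annihilator of $\omega_0$, which has dimension $m=\binom dk-1$.

They span this annihilator. Indeed, taking $g_M$ linear, we obtain every product $\alpha_1\wedge\dots\wedge\alpha_{k-1}\wedge\eta$ in which $\eta\ne0$ vanishes on $V_0$ and the $\alpha_i$ are independent on $V_0$. Likewise, the vectors $X_M(x)$ span $\R^d$.

By Step 1, we can therefore choose successively flat matrices $M_1,\dots,M_N$, where $N=m+d-1$, such that any $m$ of the forms $\lambda_i$ are independent and any $d$ of the vectors $X_i(x)$ are independent. Here the index $i$ stands for $M_i$. Each choice only has to avoid finitely many proper subvarieties.

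\step{Step 3: $F$ is essentially continuous at $x$.}
Put $u(y)=\dist(F(y),V_0)$, and let $\omega(y)$ be a unit vector representing $F(y)$. Any $m$ of the forms $\lambda_i$ control the distance to $\R\omega_0$. Hence, for each $y$,
\begin{equation}\label{eq:many}
|\lambda_i(\omega(y))|\ge c\,u(y)\quad\text{for at least $d$ indices $i$.}
\end{equation}
Let $C_0$ be a large constant and let $r$ be small. Suppose that $y,y'\in B(x,C_0r)$ and $f_i(y)=f_i(y')$. Then
\[
|\lambda_i(\omega(y))|\le C|f_i(y')-\Phi_i(x,V_0)|+Cr .
\]
Since $\Phi_i$ is smooth near $(x,V_0)$, this gives $|\lambda_i(\omega(y))|\le C(u(y')+r)$ when $u(y')$ is small. Otherwise the same bound is trivial.

Let $\mathcal M_i$ denote averaging along the flow of $X_i$ over times $|t|\le r$. By flatness, $|\lambda_i(\omega)|\le C(\mathcal M_iu+r)$ a.e., wherever the orbit segment stays in the ball. By \eqref{eq:many}, for every set $I$ of fewer than $d$ indices,
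\[
u\le C\sum_{i\notin I}\mathcal M_iu+Cr\quad\text{a.e.}
\]
Apply this $d$ times, each time excluding the indices already used. On $B(x,r)$ we get
\[
u\le C\sum\mathcal M_{i_1}\cdots\mathcal M_{i_d}u+Cr\quad\text{a.e.},
\]
where the sum is over distinct indices. The vectors $X_{i_1}(x),\dots,X_{i_d}(x)$ are independent. So the composition of their flows is an injective function of the $d$ times, with Jacobian bounded below. Consequently
\[
\operatorname*{ess\,sup}_{B(x,r)}u\le Cr^{-d}\int_{B(x,C_0r)}u+Cr ,
\]
and the right-hand side tends to $0$ with $r$.

\step{Step 4: $F$ belongs to the Sobolev space $H^1$ near $x$.}
We use the classical method of difference quotients. Let $Y(y)$ be the coordinates of $F(y)$ in a chart of the Grassmannian centred at $V_0$, and let $\beta_i=\partial_V\Phi_i(x,V_0)$. Up to a nonzero factor, $\beta_i$ is $\lambda_i$ composed with the derivative of the Pl\"ucker embedding. So any $m$ of the $\beta_i$ have trivial common kernel. A vector $\xi\ne0$ is orthogonal to at most $d-1$ of the $X_i(x)$. Thus, for all $\xi$ and $W$,
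\begin{equation}\label{eq:elliptic}
\sum_i\langle X_i(x),\xi\rangle^2|\beta_i(W)|^2\ge c\|\xi\|^2\|W\|^2 .
\end{equation}

Write $\delta_bf=f(\cdot+b)-f$, and let $\epsilon>0$. By Step 3, on a small ball about $x$ the functions $f_i$ are essentially bounded, $\|X_i-X_i(x)\|\le\epsilon$, and
\[
\delta_bf_i=\beta_i(\delta_bY)+O(\epsilon\|\delta_bY\|+\|b\|).
\]
Let $\vartheta$ be a smooth function with compact support in this ball, equal to $1$ near $x$. For small $b$ put $W=\vartheta\,\delta_bY$.

Flatness gives $\dv(f_iX_i)=f_i\dv X_i$ in the sense of distributions. Hence
\[
\dv(\vartheta\,\delta_bf_i\,X_i)=\langle X_i,\nabla\vartheta\rangle\,\delta_bf_i+\vartheta\,\delta_b(f_i\dv X_i)-\vartheta\dv\big(f_i(\cdot+b)\,\delta_bX_i\big).
\]
Each term on the right has $H^{-1}$ norm at most $C_\vartheta\|b\|$. For the first two, this is seen by moving the difference onto the test function. In the same way, $\|W\|_{H^{-1}}\le C_\vartheta\|b\|$. Replacing $\vartheta\,\delta_bf_i\,X_i$ by $\beta_i(W)X_i(x)$, we obtain
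\[
\|\langle X_i(x),\nabla\rangle\beta_i(W)\|_{H^{-1}}\le C\epsilon\|W\|_{L^2}+C_\vartheta\|b\|,
\]
where $C$ does not depend on $\epsilon$. By Plancherel's theorem and \eqref{eq:elliptic},
\[
\|W\|_{L^2}\le C\sum_i\|\langle X_i(x),\nabla\rangle\beta_i(W)\|_{H^{-1}}+\|W\|_{H^{-1}} .
\]
If $\epsilon$ is small enough, it follows that $\|W\|_{L^2}\le C_\vartheta\|b\|$. So $Y\in H^1$ near $x$. Since $x$ was an arbitrary Lebesgue point, $F$ is approximately differentiable a.e.\ in $D$.

\step{Step 5: the contradiction.}
For $e\in\R^d$, let $dF[e]\colon F(y)\to\R^d/F(y)$ be the approximate derivative at $y$ in the direction $e$. For a.e.\ $y$, the derivative of $f_M$ along $X_M$ vanishes at $y$ for all $M=M_0A_w$. By the chain rule, this derivative is a homogeneous rational function of $M$. So it vanishes for every $M$ for which it is defined.

Take a basis $b_1,\dots,b_d$ with $F(y)=\Span(b_1,\dots,b_k)$, and let $g_M$ be the linear map sending it to the standard basis. We obtain
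\[
b_{k+1}^*\big(dF[b_d]\,b_k\big)=0 .
\]
If $k=d-1$, this says that $dF=0$. If $k<d-1$, it says that $dF[e]\xi$ is proportional to $e$ modulo $F(y)$, for all $\xi\in F(y)$ and $e\notin F(y)$. The quotient then has dimension at least $2$, so by linearity the factor does not depend on $e$. In both cases there is a linear form $\alpha$ on $F(y)$ such that
\[
dF[e]\xi=\alpha(\xi)\,e\pmod{F(y)}.
\]

Identify $\R^{d+1}/\hat F(y)$ with $\R^d/F(y)$. Then $d\hat F[e]$ sends $\hat y$ to $e$ and $(0,\xi)$ to $\alpha(\xi)e$. Therefore
\[
E(y)=\bigcap_e\ker d\hat F[e]=\{(0,\xi)-\alpha(\xi)\hat y:\ \xi\in F(y)\}
\]
has dimension $k$ and does not contain $\hat y$. But $E$ is equivariant because $\hat F$ is. This contradicts Lemma~\ref{lem:field}(b).
\end{proof}

\subsection{Oscillations of the flag}\label{ss:blow}
Let $n_1(x),\dots,n_d(x)$ be a measurable orthonormal frame with $F_k=\Span(n_1,\dots,n_k)$. Let $\Pi_k$ be the orthogonal projection onto $F_k$, and put
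\[
\tau_k=n_kn_{k+1}^{\mathsf T}+n_{k+1}n_k^{\mathsf T}.
\]
Let $(x,t)$ be uniform in $D\times[0,1]$. For $v\in\R^d$ and $r>0$, define
\[
\Delta_k(v)=\Pi_k(x+rtv)-\Pi_k(x),\qquad\gamma_k=\frac{\sigma_{k+1}(w(x,r))}{\sigma_k(w(x,r))} .
\]
We use the operator norm. A property depending on $r$ \emph{holds on $Z$ up to $\epsilon$} if the measure of the subset of $Z\times[0,1]$ where it fails has upper limit at most $\epsilon|Z|$ as $r\to0$.

\begin{proposition}\label{prop:blow}
For every $\epsilon>0$ there is $\delta>0$ such that the following assertions hold for all $1\le k<d$, all measurable $Z\subseteq D$ and all $v$ with $\|v\|\le\delta$.
\begin{enumerate}[(a)]
\item For each $\eta>0$ there is $C=C(\epsilon,\eta)$ such that, if $|\langle v,n_d\rangle|\ge\eta$ on $Z$, then $\gamma_k/C\le\|\Delta_k(v)\|\le C\gamma_k$ on $Z$ up to $\epsilon$.
\item For each $c>0$ there is $\eta=\eta(\epsilon,c)>0$ such that, if $|\langle v,n_d\rangle|\le\eta$ on $Z$, then $\|\Delta_k(v)\|\le c\gamma_k$ on $Z$ up to $\epsilon$.
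\end{enumerate}
Moreover, for every $v\ne0$:
\begin{enumerate}
\item[(c)] as $r\to0$, we have $\Delta_k(v)\ne0$ with probability tending to $1$, and the distance from $\Delta_k(v)/\|\Delta_k(v)\|$ to $\{\pm\tau_k(x)\}$ tends to $0$ in probability.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w=w(x,r)$, and drop the index $w$ from $O_w,\Sigma_w,\psi_w$. Write $x=x_w+O\Sigma z$ and $x+rtv=x_w+O\Sigma z'$. Given $w$, the point $z$ is uniform in $\psi(D)$, and
\[
z'=z+t(\alpha e_d+b),\qquad\alpha=\frac r{\sigma_d}\langle v,Oe_d\rangle,\qquad\|b\|\le\frac r{\sigma_d}\gamma_{d-1}\|v\| .
\]
Both $\alpha$ and $b$ are determined by $w$. The ratio $r/\sigma_d$ is bounded below. By Lemma~\ref{lem:overshoot}, it is at most some $K=K(\epsilon)$ on $Z$ up to $\epsilon/4$. All $\gamma_j$ tend to $0$ a.e., because the exponents are distinct. So $b\to0$ in probability.

The conditional expectation of $1_Z$ given $w$ tends to $1_Z$ in $L^1$. Hence events whose conditional probability given $w$ is at most $\epsilon'$ are avoided on $Z$ up to $\epsilon'$. Choose $\delta$ so that, whenever $r/\sigma_d\le K$, the conditional probability that $z'\notin\psi(D)$ is at most $\epsilon/4$.

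The subspace $O^{-1}F_k(x)$ is the graph of the matrix with entries
\[
(\sigma_i/\sigma_j)\,G^\psi_k(z)_{ij},\qquad j\le k<i .
\]
The same holds at $x+rtv$, with $z'$ in place of $z$, if $z'\in\psi(D)$. The matrices $G_k^\psi(z)$ and $G_k^\psi(z')$ are bounded in probability. The factor $\sigma_i/\sigma_j$ equals $\gamma_k$ for $(i,j)=(k+1,k)$, and it is $o(\gamma_k)$ for the other entries. In particular, $Oe_j\to\pm n_j(x)$ in probability for every $j$. Differentiating the projection onto a graph at the zero matrix, we get, on the event $z'\in\psi(D)$,
\begin{equation}\label{eq:expansion}
\Delta_k(v)=\gamma_k\Big(\pm\big(s^\psi_k(z')-s^\psi_k(z)\big)\tau_k(x)+o(1)\Big).
\end{equation}
Here $o(1)$ tends to $0$ in probability. By uniform continuity under translations, we may replace $z'$ by $z+t\alpha e_d$ in this formula.

In case (b), we have $|\alpha|\le2K\eta$ on $Z\cap\{r/\sigma_d\le K\}$, outside a set whose measure tends to $0$. So (b) follows from uniform continuity under translations.

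In case (a), we have in the same way $c_0\eta\le|\alpha|\le K\delta$, with $c_0>0$. Thus $(\psi,\alpha)$ ranges over a compact set on which $\alpha\ne0$. The function
\[
(z,t)\mapsto s^\psi_k(z+t\alpha e_d)-s^\psi_k(z)
\]
depends continuously in measure on $(\psi,\alpha)$. By Proposition~\ref{prop:rough}, it is a.e.\ nonzero where both points lie in $\psi(D)$. By compactness, there is $C$ such that its absolute value there lies in $[2/C,C/2]$, outside a set of conditional probability $\epsilon/4$. This proves (a).

For (c), we may rescale $v$ and $r$ so that $\|v\|\le\delta$. By \eqref{eq:avoid}, the set $\{|\langle v,n_d\rangle|\ge\eta\}$ has almost full measure when $\eta$ is small. We then use \eqref{eq:expansion} and the lower bound just proved, and let $\epsilon\to0$.
\end{proof}

\subsection{Proofs of the main theorems}\label{ss:end}

\begin{proposition}\label{prop:dichotomy}
For a.e.\ $x\in D^1\cap D^2$, the flags $F^1(x)$ and $F^2(x)$ are transverse or equal.
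\end{proposition}

\begin{proof}
By the Bruhat decomposition, there are a unique permutation $\pi$ and a basis $u_1,\dots,u_d$, which we choose measurably, such that
\[
F^1_k=\Span(u_j:j\le k),\qquad F^2_l=\Span(u_j:\pi(j)\le l).
\]
The flags are transverse exactly when $\pi$ is decreasing. Fix a permutation $\pi$ that is not decreasing, and suppose that it occurs on a set $Z$ of positive measure. We work on $Z\times[0,1]$, and all limits are in probability as $r\to0$. With probability tending to $1$, the point $x'=x+rtv$ lies in $Z$. Also $F^i(x')\to F^i(x)$.

\step{Step 1: two oscillations are comparable.}
Call $k$ an \emph{ascent} of $\pi$ if $\pi(k)<\pi(k+1)$. Let $k$ be an ascent, and let $\pi(k)\le l<\pi(k+1)$. Put $\xi=u_k$, and let $\zeta\ne0$ be orthogonal to all $u_j$ with $j\ne k+1$. Then $\xi\in F^1_k\cap F^2_l$ and $\zeta\perp F^1_k+F^2_l$ at $x$.

The dimension of $F^1_k\cap F^2_l$ is constant on $Z$. So there are vectors $\xi'\in F^1_k(x')\cap F^2_l(x')$ that tend to $\xi$. They satisfy
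\[
\langle\zeta,\Delta^1_k\xi'\rangle=\langle\zeta,\xi'\rangle=\langle\zeta,\Delta^2_l\xi'\rangle .
\]
Put $a_1=|\langle\zeta,\tau^1_k\xi\rangle|$ and $a_2=|\langle\zeta,\tau^2_l\xi\rangle|$. By Proposition~\ref{prop:blow}(c),
\begin{equation}\label{eq:cancel}
(a_1+o(1))\,\|\Delta^1_k(v)\|=(a_2+o(1))\,\|\Delta^2_l(v)\| .
\end{equation}
We have $a_1=|\langle\zeta,n^1_{k+1}\rangle\langle n^1_k,\xi\rangle|>0$. In the same way, $a_2>0$ if and only if $\pi(k)=l$ and $\pi(k+1)=l+1$.

Suppose that there is no $k$ with $\pi(k+1)=\pi(k)+1$. Let $k$ be an ascent of $\pi$. Between $\pi(k)$ and $\pi(k+1)$, the permutation $\pi^{-1}$ goes from $k$ to $k+1$, so $l$ can be chosen to be an ascent of $\pi^{-1}$. Then \eqref{eq:cancel} gives $\|\Delta^1_k\|=o(\|\Delta^2_l\|)$. By symmetry, for each ascent $l$ of $\pi^{-1}$ there is an ascent $k'$ of $\pi$ with $\|\Delta^2_l\|=o(\|\Delta^1_{k'}\|)$. There are finitely many ascents, so $\|\Delta^1_k\|=o(\|\Delta^1_k\|)$ for some $k$. This contradicts Proposition~\ref{prop:blow}(c).

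Hence there are $k$ and $l$ such that, for every $v\ne0$,
\begin{equation}\label{eq:ratio}
\|\Delta^1_k(v)\|\big/\|\Delta^2_l(v)\|\longrightarrow a_2(x)/a_1(x)\in(0,\infty).
\end{equation}
The limit does not depend on $v$.

\step{Step 2: the hyperplanes agree.}
Suppose that $F^1_{d-1}\ne F^2_{d-1}$ on a subset of $Z$ of positive measure. Then the support of the law of $(F^1_{d-1},F^2_{d-1})$ on $Z$ contains a pair $(H^1,H^2)$ with $H^1\ne H^2$. Take $\epsilon=1/10$, and choose $v_1\in H^1\setminus H^2$ and $v_2\notin H^1\cup H^2$, short enough for Proposition~\ref{prop:blow} to apply to both systems.

Let $Z'\subseteq Z$ be the set where the pair of hyperplanes lies in a small neighbourhood of $(H^1,H^2)$. It has positive measure. By Proposition~\ref{prop:blow}(a), each of the quantities
\[
\|\Delta^1_k(v_2)\|/\gamma^1_k,\qquad\|\Delta^2_l(v_1)\|/\gamma^2_l,\qquad\|\Delta^2_l(v_2)\|/\gamma^2_l
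\]
lies in $[1/C,C]$ on $Z'$ up to $1/10$. The constant $C$ does not change when the neighbourhood shrinks. By Proposition~\ref{prop:blow}(b), we can shrink it so that $\|\Delta^1_k(v_1)\|\le\gamma^1_k/(2C^3)$ on $Z'$ up to $1/10$. Then
\[
\frac{\|\Delta^1_k(v_1)\|}{\|\Delta^2_l(v_1)\|}\le\frac12\,\frac{\|\Delta^1_k(v_2)\|}{\|\Delta^2_l(v_2)\|}
\]
on $Z'$ up to $4/10$. This contradicts \eqref{eq:ratio}.

\step{Step 3: the flags agree.}
Suppose that $F^1_j=F^2_j$ a.e.\ on $Z$, for some $j<d$. Then $\Delta^1_j=\Delta^2_j$ with probability tending to $1$. By Proposition~\ref{prop:blow}(c), $\tau^1_j=\pm\tau^2_j$ a.e.\ on $Z$. Since $F_{j-1}=F_j\cap\ker\tau_j$, we get $F^1_{j-1}=F^2_{j-1}$. Descending induction from $j=d-1$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:sync}
Let $Z=\{x:F^1(x)=F^2(x)\}$. The systems are synchronized at a.e.\ point of $Z$. If they are integral, then $Z$ is open up to a null set.
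\end{proposition}

\begin{proof}
Let $w_i$ be the word $w(x,r)$ for $T_i$, and write $x=x_{w_i}+O_i\Sigma_iz_i$ as in \eqref{eq:model}. Fix $\epsilon>0$. The following bounds hold for small $r$, outside a subset of $Z$ of measure $O(\epsilon)$, with constants depending on $\epsilon$ but not on $r$.

On $Z$ we have $\Delta^1_k=\Delta^2_k$ with probability tending to $1$. Fix a short vector $v\neq0$. By \eqref{eq:avoid} and Proposition~\ref{prop:blow}(a), we get $\gamma^1_k\asymp\gamma^2_k$ for all $k$. By Lemma~\ref{lem:overshoot}, $\sigma^1_d\asymp r\asymp\sigma^2_d$. Hence $\sigma^1_k\asymp\sigma^2_k$ for all $k$.

Let $N_i$ be the lower unitriangular matrix that sends the standard flag to $(O_i\Sigma_i)^{-1}F^i(x)$. Its entries below the diagonal are entries of the matrices $G_k^{\psi}(z_i)$, with $\psi=\psi_{w_i}$, so it is bounded. The matrix $P_i=O_i\Sigma_iN_i\Sigma_i^{-1}$ is then bounded, has determinant $\pm1$, and sends the standard flag to $F^i(x)$. Thus $R=P_1^{-1}P_2$ is bounded and upper triangular. It follows that
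\[
(O_1\Sigma_1)^{-1}O_2\Sigma_2=N_1\,(\Sigma_1^{-1}R\,\Sigma_2)\,N_2^{-1}
\]
is bounded. By symmetry, so is its inverse. This matrix is the linear part of the affine map
\begin{equation}\label{eq:transition}
\psi_{w_1}\circ g_{w_1}^{-1}\circ g_{w_2}\circ\psi_{w_2}^{-1},
\end{equation}
which sends the bounded point $z_2$ to the bounded point $z_1$. The charts form compact families, and $(A^1_{w_1})^{-1}A^2_{w_2}$ has determinant $\pm1$. So this last matrix is bounded.

By Fatou's lemma along a sequence $r\to0$, the systems are synchronized on $Z$ outside a set of measure $O(\epsilon)$. This proves the first assertion.

Suppose now that the systems are integral. Say that a cell $D^1_{w_1}\cap D^2_{w_2}$ has \emph{type} $M$ if $(A^1_{w_1})^{-1}A^2_{w_2}=M$. Such a cell equals $g_{w_1}(\Omega_M)$, where
\[
\Omega_M=\{y\in D^1:g_M^{-1}(y)\in D^2\}.
\]
By equivariance, its intersection with $Z$ equals $g_{w_1}(Z_M)$ up to a null set, where $Z_M\subseteq\Omega_M$ depends only on $M$. So either all cells of type $M$ lie in $Z$ up to null sets, or, by bounded distortion, $Z$ has density at most $1-c_M<1$ in each of them.

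The diameter of the cell containing $x$ tends to $0$ a.e.\ with $r$. So the density of $Z$ in that cell tends to $1_Z$ in $L^1$. In the second case above, the part of $Z$ covered by cells of type $M$ therefore has measure tending to $0$. We have seen that a fixed finite set of types covers $Z$ up to measure $O(\epsilon)$ for all small $r$. Hence $Z$ is a.e.\ covered by the countably many open cells that lie in $Z$ up to null sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$ be a typical point at which the systems are synchronized. Along the pairs $(n,m)$ in the definition, both indices tend to infinity, since the norms of the matrices of convergents do. The corresponding affine maps \eqref{eq:transition} stay in a compact subset of the projective group, in which the affine group is closed. So their linear parts and the inverses of these are bounded. By \eqref{eq:model},
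\[
\|dT_1^n(x)v\|\asymp\|dT_2^m(x)v\|\quad\text{uniformly in }v\neq0 .
\]
Taking determinants gives $nh_1\sim mh_2$. Hence $\chi^1(x,v)/h_1=\chi^2(x,v)/h_2$ for all $v\ne0$. With Proposition~\ref{prop:formula}, this proves all the assertions in (i).

At a.e.\ other point the flags are different, by Proposition~\ref{prop:sync}. They are then transverse, by Proposition~\ref{prop:dichotomy}. A nonzero vector $v\in F^1_1(x)$ thus lies outside $F^2_{d-1}(x)$, so $\chi^1(x,v)=\chi^1_1$ and $\chi^2(x,v)=\chi^2_d$. It attains the minimum in Proposition~\ref{prop:formula}. Since the exponents are distinct, $\chi^1_1/h_1<1/d<\chi^2_d/h_2$. This proves (ii). The last assertion follows from Proposition~\ref{prop:sync}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
By Section~\ref{sec:examples}, each of the three sequences is a.e.\ log-balanced with weight function $hn$. So $L_n/n\to\kappa\,h(\PP^1)/h(\PP^2)$. If one of the sequences is $\mathcal D$, all its exponents are equal, and Propositions~\ref{prop:basic} and~\ref{prop:formula} give the result.

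For $\JP$ and $\BR$, the set where Theorem~\ref{thm:main}(i) holds is open up to a null set, and the flags agree on it. By Proposition~\ref{prop:distinct}, this set is null. So (ii) holds a.e.
\end{proof}

\section{Final remarks and open questions}\label{sec:final}

In dimension one, the weight functions determine the first-order behaviour of the Lochs index. Theorem~\ref{thm:main} shows what replaces them for Zariski dense algorithms: the weights, two extreme exponents, and whether or not the algorithms synchronize.

Zariski density excludes skew products, such as the Ostrowski map, which preserve a foliation. It would be interesting to classify the relative positions that occur without this assumption. One may also ask for an analogue of Proposition~\ref{prop:dichotomy} for smooth expanding maps that are not projective. The main task there is to find a replacement for Proposition~\ref{prop:rough}.

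Finally, our results are of first order. In case (ii), we expect the fluctuations of $L_n$ to be governed by the longest axis of the first cylinder and the shortest axis of the second. A central limit theorem in the spirit of \cite{Faivre} would require the joint law of these two quantities, which we have not determined.

\end{document}
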